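\documentclass{amsart}
\usepackage{amssymb}
\title{The equations of curves on $K3$ surfaces and quasi-modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\begin{document}
\begin{abstract}
A primitive linear system on a generic polarized $K3$ surface contains
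finitely many curves of genus $g$ through $g$ generic points. Bryan and Leung
expressed their number in terms of quasi-modular forms. We prove that
quasi-modularity also governs the equations of the curves. Take any
polynomial in the coefficients of the local equation of a curve, sum it over
all the curves, and expand the sum in the moduli of the surface around an
elliptic $K3$ surface. The generating function of every Taylor coefficient is
a quasi-modular form divided by $\Delta$. The polynomial $1$ gives the
formulas of Yau--Zaslow and Bryan--Leung. The proof constructs all the curves
to all orders. It also identifies the coordinate ring of the scheme of
rational curves with the equivariant cohomology of a Hilbert scheme, and it
yields a Riemann--Hurwitz inequality for curves in non-primitive classes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X,L)$ be a generic primitively polarized $K3$ surface with
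$L^2=2g+2n-2$. Write $N_g(n)$ for the number of curves of geometric genus $g$
in $|L|$ through $g$ generic points, each counted with its positive
multiplicity. Bryan and Leung \cite[Theorem 1.1 and \S3]{BL} proved that
\begin{equation}\label{eq:BL}
\sum_{n\ge0}N_g(n)\,q^{g+n-1}=\frac{(DG_2)^g}{\Delta}.
\end{equation}
Here $D=q\frac{d}{dq}$, $G_2=-\frac1{24}+\sum\sigma(k)q^k$ and
$\Delta=q\prod(1-q^k)^{24}$. The numerator lies in the ring
$\QM=\C[G_2,G_4,G_6]$ of quasi-modular forms. We will show that
\eqref{eq:BL} is the first of infinitely many such statements, which concern
the positions of the curves as well as their number.

To compare different $n$, we put all the surfaces in one family. Fix an
elliptic $K3$ surface $\pi:X_0\to\P^1$ with a section $S$, fiber class $F$ and
nodal fibers $N_1,\dots,N_{24}$. Fix points $x_1,\dots,x_g\notin S$ on
distinct smooth fibers $F_1,\dots,F_g$. Let $\X$ be the universal formal
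deformation of $(X_0,x_1,\dots,x_g)$. Its base ring is
\[
R=\C[[s,t,u_1,\dots,u_{18+2g}]],
\]
where $s$ and $t$ are the periods of the $2$-form over $S$ and $F$. Put
$h=g+n$. The equation $s=-ht$ cuts out a family $\X_h$ over
\[
A=\C[[t,u_1,\dots,u_{18+2g}]],
\]
and $\OO(S+hF)$ extends to a line bundle $L_h$ on $\X_h$. For $h\ge3$ this
bundle is ample, and the geometric generic fiber of $\X_h$ is the generic
polarized $K3$ surface of genus $h$ with $g$ generic points. Let
$\Gamma_{g,n}$ be the set of curves on it counted by $N_g(n)$. For the six
pairs $(g,n)$ with $h\le2$, we define $\Gamma_{g,n}$ to be the collection of
$N_g(n)$ curves given by the construction of section~\ref{sec:local}.

We will see that each $C\in\Gamma_{g,n}$ extends to a divisor in $\X_h$, which
reduces to $S$ plus a combination of the $N_a$ and $F_i$. Choose $p\in S$ off
these fibers, and formal coordinates $(y,z)$ on $\X$ at $p$ such that $z=0$
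defines $S$ in $X_0$. Near $p$ the curve has an equation
\[
z=c_0(C)+c_1(C)\,y+c_2(C)\,y^2+\cdots,\qquad c_k(C)\in A.
\]
An \emph{observable} $\Psi$ is a polynomial in the $c_k$, where several points
$p$ may be used. Its \emph{trace} is
\[
\Tr_{g,n}\Psi=\sum_{C\in\Gamma_{g,n}}\Psi(C)\in A.
\]

\begin{theorem}[Main Theorem]\label{thm:main}
For every $g\ge0$ and every observable $\Psi$,
\[
\sum_{n\ge0}\big(\Tr_{g,n}\Psi\big)\,q^{g+n-1}\ \in\ \frac1{\Delta}\,\QM[[t,u]].
\]
That is, the coefficient of each monomial in $t$ and the $u_i$ is a
quasi-modular form divided by $\Delta$.
\end{theorem}

For $\Psi=1$ the series is \eqref{eq:BL}. As a second example, take $g=0$ and
$\Psi=c_0^2$. The coefficient of $t^2$ is
\[
\frac1\Delta\Big[\Big(w_0+\big(G_2+\tfrac1{24}\big)\sum_{a=1}^{24}w_a\Big)^2
+DG_2\sum_{a=1}^{24}w_a^2\Big]
\]
for constants $w_a$ that depend on $p$ and the coordinates
(Remark~\ref{rem:genus0}). In general, the union of all curves in
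$\Gamma_{g,n}$ has local equation $\prod_C(z-\sum c_k(C)y^k)$. After dividing
by $z^{N_g(n)}$ and taking the logarithm, every coefficient is a trace. The
theorem therefore applies to the whole equation of the union.

The case $g=0$ of \eqref{eq:BL} was predicted by Yau and Zaslow \cite{YZ}; see
also Beauville \cite{Beau}. Later extensions concern Gromov--Witten
invariants. Maulik, Pandharipande and Thomas \cite{MPT} proved
quasi-modularity for all descendent invariants of primitive classes.
Non-primitive classes were treated by Klemm, Maulik, Pandharipande and
Scheidegger \cite{KMPS} in genus $0$, and recently by Oberdieck and
Pandharipande \cite{OP} for point conditions in every genus. All these numbers
are deformation invariants, whereas the traces vary with the surface. We know
of no earlier modularity theorem for them. The nearest analogue seems to be
Zagier's passage from class numbers to traces of singular moduli \cite{Zag}.

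The special fiber $X_0$, and the labelling of curves by partitions and
sublattices, come from \cite{BL}. The earlier work closest to our method is
that of Chen \cite{Chen}. He blew up the nodal fibers in a one-parameter
deformation of $X_0$, classified the limits of rational curves, and so proved
that the rational curves in $|L|$ are nodal. We find the curves themselves, in
all genera and to all orders.

The starting point is a normal form for $\X$ near a fiber. Although $\pi$ does
not deform, a coordinate $y$ on its base survives as a multivalued function
with monodromy $y\mapsto y+t$. In these coordinates the curves can be written
down, using rational functions near $N_a$ and Eisenstein series near $F_i$.
Quasi-modularity then has two sources: the Bloch--Okounkov theorem \cite{BO}
for the nodal fibers, and Hecke operators for the smooth ones.

In genus $0$ the same formulas describe the scheme formed by the curves. Yau
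and Zaslow identified $N_0(n)$ with the Euler characteristic of a Hilbert
scheme. This numerical identity comes from an isomorphism of rings. Let $Y$ be
the disjoint union of $24$ copies of $\C^2$. Let $T=\C^*$ act on each with
weights $(1,-1)$, and write $H^*_T(\mathrm{pt})=\C[t]$.

\begin{theorem}\label{thm:ring}
Let $g=0$ and $n\ge3$, and let $Z_n\subset|L_n|\cong\P^n_A$ be the
scheme-theoretic closure of $\Gamma_{0,n}$. Then
\[
\OO(Z_n)\cong H^*_T(\Hilb^nY)\otimes_{\C[t]}A .
\]
In particular $Z_n$ is finite and flat over $A$, and its special fiber is
$\operatorname{Spec}H^*(\Hilb^nY,\C)$.
\end{theorem}

A different realization of $H^*(\Hilb^n\C^2)$ as a coordinate ring is due to
Hikita \cite{Hik}.

The normal form also gives information about non-primitive classes.

\begin{theorem}\label{thm:RH}
Let $(X,L)$ be a very general primitively polarized $K3$ surface with
$L^2\ge4$. Let $f:C\to X$ be a non-constant map from a smooth connected
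projective curve of genus $g$, with $f_*[C]=mL$. Then the divisor of zeros of
$df$ has degree at most $2g-2+2m$.
\end{theorem}

The bound does not depend on $L^2$, and covers of rational curves in $|L|$
attain it. For $g=0$ and $m=1$ it recovers the part of Chen's theorem which
says that these curves are immersed. We do not settle Chen's conjecture that
the rational curves in every $|mL|$ are nodal, and we do not know an analogue
of Theorem~\ref{thm:main} for $m>1$.

Section~\ref{sec:deform} contains the normal form, and section~\ref{sec:qm}
the results we need on quasi-modular forms. In section~\ref{sec:traces} we
deduce the Main Theorem from a description of the curves, which is established
in section~\ref{sec:local}. Theorems \ref{thm:ring} and \ref{thm:RH} are
proved in sections \ref{sec:ring} and \ref{sec:RH}.

\section{Deformations of an elliptic $K3$ surface}\label{sec:deform}

Let $\n$ and $\m$ be the maximal ideals of $R$ and $A$. We use the standard
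fact that $\OO(aS+bF)$ extends over a quotient $R/I$ exactly when $as+bt\in I$
(see \cite[Chapters 6 and 9]{Huy}). Near a smooth fiber we work in the
analytic topology. Its infinitesimal neighborhoods are compact curves, so GAGA
lets us return to algebraic geometry.

\begin{prop}\label{prop:normal}
The formal completion of $\X$ along a fiber of $\pi$ has the following form.
\begin{enumerate}
\item[(a)] Suppose the fiber is nodal. The universal cover of the completion
is supported on a chain of rational curves $\Sigma_k$, $k\in\Z$. It carries a
function $y$ and is covered by charts with coordinates $(v_k,v_{k+1}^{-1})$,
where $v_k$ restricts to a coordinate on $\Sigma_k$ and
\[
v_k/v_{k+1}=y-(k+\tfrac12)t .
\]
The deck transformation $\gamma$ taking $\Sigma_k$ to $\Sigma_{k+1}$ satisfies
$\gamma^*y=y+t$. Modulo $\n$, a lift of $S$ is given by $v_0=1$.
\item[(b)] Suppose the fiber is smooth. The completion is the quotient of
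$\C\times\Spf R[[y]]$, with coordinate $z$ on $\C$, by
\[
(y,z)\mapsto(y,z+1),\qquad (y,z)\mapsto(y+t,\,z+\mathsf T(y)).
\]
Here $\mathsf T\in R[[y]]$, and its value $\tau^0$ at the closed point has
positive imaginary part. Modulo $\n$, a lift of $S$ is given by $z=0$.
\end{enumerate}
In both cases $y$ reduces modulo $\n$ to a formal coordinate on $\P^1$.
\end{prop}

\begin{proof}
We first obtain both forms with $\gamma^*y=\varphi(y)$ for some
$\varphi\in R[[y]]$.

In case (a), the chain $\Sigma=\bigcup\Sigma_k$ has $H^0(\OO_\Sigma)=\C$ and
$H^1(\OO_\Sigma)=0$. The graded pieces of the filtration by powers of its
ideal are extensions of copies of $\OO_\Sigma$. So a coordinate on $\P^1$
lifts, order by order, to a function $y$, and the ring of global functions is
$R[[y]]$. In particular $\gamma^*y=\varphi(y)$.

The cover is now a flat deformation of $\Sigma$ over $R[[y]]$. Since
$H^1(T_\Sigma)=0$, such a deformation is determined by the smoothing
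parameters of the nodes. It therefore has charts
$v_k/v_{k+1}=\varepsilon_{k+1/2}(y)$. As $X_0$ is smooth, $\varepsilon_i$ is a
unit times $y-y_i$ for some $y_i\in\n$. The transformation $\gamma$ permutes
the critical loci of $y$, so $\varphi(y_i)=y_{i+1}$.

In case (b), pass to a cyclic cover supported on $\C^*$. Modulo $\n$ it has
coordinates $y$ and $v=e^{2\pi iz}$, and its deck group is generated by
$\gamma_0(y,v)=(y,Q(y)v)$ with $|Q(0)|<1$. Both coordinates lift because
$\C^*$ is Stein. Consider the elements of $\OO(\C^*)[[y]]$ with no constant
term in $v$. The operator $\gamma_0^*-1$ is bijective on these, since modulo
$y$ it multiplies $v^l$ by $Q(0)^l-1$. At each order in $\n$ we may thus
correct $y$, and then $v$, to remove the terms of $\gamma^*y$ and
$\gamma^*v/v$ that depend on $v$. This gives
$\gamma(y,v)=(\varphi(y),e^{2\pi i\mathsf T(y)}v)$.

We claim that in both cases $\varphi(y)=y+t\,w(y)$ with $w$ a unit. Over
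$R/(t)$ the bundle $\OO(F)$ and its sections extend, so $\pi$ extends. This
provides a $\gamma$-invariant function reducing to a coordinate on $\P^1$. In
case (b), take its constant term in $v$. In either case we get a series
$\psi$, invertible under composition, with $\psi\circ\varphi\equiv\psi$ modulo
$t$. Hence $\varphi=y+tw$. Over $R/(\varphi(0))$ the ideal $(y)$ is invariant,
so the fiber deforms. Thus $t\in(\varphi(0))=(t\,w(0))$, which proves the
claim.

The operator $\psi\mapsto(\psi\circ\varphi-\psi)/t$ on $R[[y]]$ is congruent
to $w\,d/dy$ modulo $t$, so it is surjective. Choose a preimage $\psi$ of $1$
with $\psi(0)=0$ as the new coordinate $y$. Then $\varphi(y)=y+t$. In case
(a), translate $y$ so that $y_i=it$, and rescale the $v_k$ by units of
$R[[y]]$.
\end{proof}

In case (b), the same surjectivity gives $\Phi\in R[[y]]$ with
$\Phi(y+t)-\Phi(y)=t\,\mathsf T(y)$. Then $\Phi'(0)\equiv\tau^0$ modulo $\n$,
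and $(\mu,\nu)\in\Z^2$ acts on the cover by
\begin{equation}\label{eq:deck}
y\mapsto y+\nu t,\qquad tz-\Phi(y)\mapsto tz-\Phi(y)+\mu t .
\end{equation}

Let $p_1,\dots,p_{24+g}$ be the points where $S$ meets
$N_1,\dots,N_{24},F_1,\dots,F_g$. The proposition gives formal coordinates
$(y,z)$ at each $p_a$; in the nodal case we put $z=\log v_0$. Let $S^\circ$
and $\X^\circ$ be the complements of these fibers in $S$ and $\X$. A
deformation of $S^\circ$ in $\X^\circ$ over an Artin ring has an
\emph{expansion} at $p_a$, which gives $z$ as a Laurent series in $y$ with
nilpotent coefficients. We show that the polar parts can be prescribed freely,
provided that $s$ is treated as an unknown.

Introduce variables $P_{a,k}$ for $1\le a\le24+g$ and $k\ge1$. Give $P_{a,k}$
weight $k$, and give $t$ and the $u_i$ weight $1$. Let $B$ be the completion
of $\C[t,u,P]$ with respect to weight, and let $B_+$ be its maximal ideal.

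\begin{lem}\label{lem:universal}
There is a unique pair consisting of an element $s(P)\in B_+$ and a flat
deformation $\mathcal S^\circ$ of $S^\circ$, inside the pullback of $\X^\circ$
to $B$ by $s=s(P)$, whose expansion at each $p_a$ has the form
\[
z=\sum_{k\ge1}P_{a,k}\,y^{-k}+\rho_a(y),\qquad \rho_a\in B_+[[y]].
\]
\end{lem}

\begin{proof}
Let $\mathcal N\cong\OO(-2)$ be the normal bundle of $S$. Let $V$ be the space
of pairs consisting of a multiple of $\partial/\partial s$ and a first order
deformation of $S^\circ$ in that direction. Since $S^\circ$ is smooth and
affine, its embedded deformations are unobstructed, and there is an exact
sequence
\[
0\to H^0(S^\circ,\mathcal N)\to V\to\C\to0 .
\]
Taking polar parts defines a map $V\to\bigoplus_ay^{-1}\C[y^{-1}]$. An element
of the kernel deforms all of $S$. Its $\partial/\partial s$ component
therefore vanishes, and it is zero because $H^0(S,\mathcal N)=0$. The
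restriction of the map to $H^0(S^\circ,\mathcal N)$ has cokernel
$H^1(S,\mathcal N)\cong\C$. So the map is bijective.

Suppose the pair has been found modulo terms of weight at least $l$. Its lifts
to the next order form a torsor under $V\otimes B_l$, where $B_l$ is the part
of weight $l$. By the bijectivity just proved, exactly one lift has the
required polar parts.
\end{proof}

\section{Partitions, lattices and quasi-modular forms}\label{sec:qm}

For a partition $\lambda$, put
$I_\lambda=\{\lambda_l-l+\frac12:l\ge1\}\subset\Z+\frac12$ and
\[
\mathsf p_k(\lambda)=\sum_{i\in I_\lambda,\ i>0}i^k-\sum_{i\notin I_\lambda,\ i<0}i^k
\qquad(k\ge1),
\]
where $i$ runs over $\Z+\frac12$. These numbers determine $\lambda$, and
$\mathsf p_1(\lambda)=|\lambda|$.

\begin{theorem}[Bloch--Okounkov \cite{BO}]\label{thm:BO}
For every polynomial $f$ in the $\mathsf p_k$,
\[
\prod_{k\ge1}(1-q^k)\cdot\sum_\lambda f(\lambda)q^{|\lambda|}\in\QM .
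\]
\end{theorem}

We need a counterpart for lattices. Let $M\subset\Z^2$ have index $j$, and for
$\tau$ in the upper half plane put $\Lambda=\{\mu+\nu\tau:(\mu,\nu)\in M\}$.
Consider the series
\[
E_l(\xi)=\sum_{\ell\in\Lambda}(\xi+\ell)^{-l},\qquad
e_l=\sum_{0\ne\ell\in\Lambda}\ell^{-l},
\]
summed in Eisenstein's order, first in the real direction \cite{Weil}. For
$\Lambda=\Z+\tau\Z$, the $e_l$ generate the quasi-modular forms in $\tau$, and
$E_1$ is the logarithmic derivative of the odd theta function $\vartheta$. The
general case follows by scaling, since $M$ has a basis $(a,0),(b,d)$ with
$ad=j$. We have $E_l'=-lE_{l+1}$ and
$E_1=\xi^{-1}-\sum_{l\ge2}e_l\xi^{l-1}$. For $l\ge2$ the function $E_l$ is
elliptic. Put
\[
\kappa=-\frac{j}{2\pi i},\qquad \alpha=\kappa E_1 .
\]
Then
\begin{equation}\label{eq:alpha}
\alpha(\xi+\mu+\nu\tau)=\alpha(\xi)+\nu\qquad\text{for }(\mu,\nu)\in M .
\end{equation}

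Let $\RR$ be the polynomial ring in the symbols $\kappa$, $\kappa^lE_l$ and
$\kappa^le_l$. Let $c\in\Z^2/M$ be represented by $(\mu,\nu)$. For a
polynomial $f$ in $\kappa$, $E_l$, $e_l$, define a function
$\tilde f(\tau,\zeta)$ by replacing $E_1$ with $E_1-\nu/\kappa$ and evaluating
at $\xi=\zeta+\mu+\nu\tau$. By \eqref{eq:alpha} it depends only on $(M,c)$. It
is holomorphic for $\zeta\notin\Z+\tau\Z$.

\begin{lem}\label{lem:hecke}
Let $r_1,r_2,r_3\in\RR$, and let $f$ be one of
\[
\tilde r_1,\qquad \tilde r_1\,\partial_\tau\tilde r_2,\qquad
\tilde r_1\,\partial_\zeta\tilde r_3,\qquad
\tilde r_1\,\partial_\tau\tilde r_2\,\partial_\zeta\tilde r_3 .
\]
Then $\sum_{(M,c)}f\,q^{[\Z^2:M]}$ is a finite sum of products of an element
of $\QM$ with a holomorphic function of $(\tau,\zeta)$.
\end{lem}

\begin{proof}
Give $E_l$ and $e_l$ weight $l$. The heat equation for $\vartheta$ gives
\[
\partial_\tau\tilde E_1=-\kappa\,(\tilde E_3-\tilde E_1\tilde E_2).
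\]
Together with its $\zeta$-derivatives and Ramanujan's equations for the $e_l$,
this shows that $\partial_\tau$ raises the weight by $2$ and contributes one
factor of $\kappa$. The operator $\partial_\zeta$ raises the weight by $1$ and
does not raise the degree in $E_1$. So $f$ is a linear combination of terms
$j^e\tilde f_w$, where $f_w$ is a polynomial of weight $w$ in the $E_l$ and
$e_l$, and
\begin{equation}\label{eq:count}
e\ge w-2,\qquad\text{with }\deg_{E_1}f_w<w\text{ if }e=w-2 .
\end{equation}

Define polynomials $g_k$ of weight $k$ by expanding the Kronecker function
\[
\mathsf F_\Lambda(\xi,v)=\frac1v\exp\Big(\sum_{l\ge1}(-1)^{l-1}(E_l-e_l)\frac{v^l}{l}\Big)
=\sum_{k\ge0}g_k\,v^{k-1}.
\]
For $\Lambda=\Z+\tau\Z$ this is
$\vartheta'(0)\vartheta(\xi+v)/\vartheta(\xi)\vartheta(v)$.

We claim that $f_w$ is a sum of terms $\phi\,\partial_\xi^bg_k$ with $\phi$
quasi-modular of weight $w-b-k$ (compare \cite{BrL}). Since $E_1$ is not
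periodic, it is transcendental over the elliptic functions, so
$\delta=\partial/\partial E_1$ is well defined. It commutes with
$\partial_\xi$, and $\delta g_{k+1}=g_k$. By induction on $w$, write
$\delta f_w=\sum\phi\,\partial_\xi^bg_k$. Then
$f_w-\sum\phi\,\partial_\xi^bg_{k+1}$ is elliptic, has poles only on
$\Lambda$, and has quasi-modular Laurent coefficients. It is thus a
quasi-modular combination of $g_0=1$ and the derivatives of $g_1=E_1$. This
proves the claim. The expression obtained is an identity of polynomials in
$E_1$, so it persists under $f\mapsto\tilde f$.

Next we sum over $c$. We have
\[
\sum_{(\mu,\nu)\in\Z^2/M}e^{2\pi i\nu v/j}\,\mathsf F_\Lambda(\zeta+\mu+\nu\tau,v)
=\mathsf F_{\Z+\tau\Z}(\zeta,v/j).
\]
Indeed, both sides have period $1$ in $\zeta$ and are multiplied by
$e^{-2\pi iv/j}$ under $\zeta\mapsto\zeta+\tau$. Both have only simple poles
on $\Z+\tau\Z$, with residue $1$ at the origin. Hence
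$\sum_c\tilde g_k=j^{1-k}g_k(\zeta)$, where the right side refers to
$\Z+\tau\Z$.

Finally we sum over $M$. If $\phi$ has weight $w'$, its sum over the
sublattices of index $j$ is $j^{1-w'}T_j\phi$, where $T_j$ is the Hecke
operator. So the term $j^e\phi\,\partial_\zeta^b\tilde g_k$ contributes
\[
\partial_\zeta^bg_k(\zeta)\,\sum_{j\ge1}j^{\,e-w+2+b}\,(T_j\phi)(\tau)\,q^j .
\]
The exponent of $j$ is non-negative by \eqref{eq:count}.

If $w'>0$, we may assume that $\phi=D^r\phi_0$, where $\phi_0=\sum a_jq^j$ is
$G_2$ or a normalized modular Hecke eigenform. Such derivatives span the
quasi-modular forms of positive weight \cite{KZ}. Then $T_j\phi=j^ra_j\phi$,
and the sum over $j$ is $\phi(\tau)$ times an element of $\QM$.

If $w'=0$, then $T_j1=\sigma(j)/j$. The sum over $j$ lies in $\QM$ unless
$e=w-2$ and $b=0$. In that case the term is a constant multiple of $g_w$.
Among our terms of weight $w$, only $g_w$ contains $E_1^w$, so the constant is
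zero by \eqref{eq:count}.
\end{proof}

\section{Computation of the traces}\label{sec:traces}

\begin{definition}
A \emph{label} $\mathbf d$ consists of partitions
$\lambda_1,\dots,\lambda_{24}$, sublattices $M_1,\dots,M_g\subset\Z^2$ of
finite indices $j_1,\dots,j_g$, and a coset of each $M_i$. Its \emph{degree}
is $|\mathbf d|=\sum|\lambda_a|+\sum j_i$.
\end{definition}

There are $j\sigma(j)$ pairs $(M,c)$ of index $j$. So by \eqref{eq:BL}, the
number of labels of degree $g+n$ is $N_g(n)$.

In the coordinates of Proposition~\ref{prop:normal}(b), let $F_i$ have modulus
$\tau_i^0$, and let $\zeta_i^0\notin\Z+\tau_i^0\Z$ represent $x_i$. Write
$\omega=(\tau_1,\zeta_1,\dots,\tau_g,\zeta_g)$, with base point
$\omega^0=(\tau_1^0,\zeta_1^0,\dots,\tau_g^0,\zeta_g^0)$. Put
\[
\QQ=\C[\mathsf p_1,\mathsf p_2,\dots]^{\otimes24}\otimes\RR^{\otimes g}.
\]
A label turns each $f\in\QQ$ into a holomorphic function $f_{\mathbf d}$ near
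$\omega^0$: we evaluate the first $24$ factors on the $\lambda_a$, and apply
$r\mapsto\tilde r(\tau_i,\zeta_i)$ to the others. We extend this notation to
$\QQ[[t,u]]$. The following result is proved in section~\ref{sec:local}.

\begin{theorem}\label{thm:curves}
Each label $\mathbf d$ of degree $h=g+n$ determines a divisor
$C_{\mathbf d}\subset\X_h$, flat over $A$, with special fiber
$S+\sum|\lambda_a|N_a+\sum j_iF_i$. These divisors have the following
properties.
\begin{enumerate}
\item[(i)] For $h\ge3$, taking the generic fiber of $C_{\mathbf d}$ gives a
bijection from the labels of degree $h$ to $\Gamma_{g,n}$.
\item[(ii)] There is a vector $\mathbf f\in(\m\QQ[[t,u]])^{2g}$, and for each
observable $\Psi$ there is a series $\widehat\Psi\in\QQ[[t,u]]$, such that for
all labels of all degrees
\[
\Psi(C_{\mathbf d})=\widehat\Psi_{\mathbf d}(\omega_{\mathbf d}).
\]
Here $\omega_{\mathbf d}\in A^{2g}$ is the unique solution, congruent to
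$\omega^0$ modulo $\m$, of $\omega=\omega^0+\mathbf f_{\mathbf d}(\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Lagrange inversion formula in several variables \cite{Good} gives
\[
\widehat\Psi_{\mathbf d}(\omega_{\mathbf d})
=\sum_{k\in\Z_{\ge0}^{2g}}\frac1{k!}\,\partial_\omega^k
\Big[\widehat\Psi_{\mathbf d}\ \mathbf f_{\mathbf d}^{\,k}\,
\det\Big(1-\frac{\partial\mathbf f_{\mathbf d}}{\partial\omega}\Big)\Big]
\Big|_{\omega=\omega^0}.
\]
Fix a monomial in $t$ and $u$. Since $\mathbf f\equiv0$ modulo $\m$, only
finitely many $k$ contribute to its coefficient. Each term of the determinant
uses each of the derivatives $\partial_{\tau_i}$, $\partial_{\zeta_i}$ at most
once. So the coefficient of our monomial in the bracket is a finite sum,
independent of $\mathbf d$ in form, of products
\[
\prod_{a=1}^{24}f_a(\lambda_a)\ \prod_{i=1}^{g}f'_i(\tau_i,\zeta_i).
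\]
Here $f_a$ is a polynomial in the $\mathsf p_k$, and $f_i'$ is of the kind
treated in Lemma~\ref{lem:hecke}.

Multiply such a product by $q^{|\mathbf d|-1}$ and sum over all labels. The
result is
\[
q^{-1}\prod_{a=1}^{24}\Big(\sum_\lambda f_a(\lambda)q^{|\lambda|}\Big)
\prod_{i=1}^g\Big(\sum_{(M,c)}f'_i\,q^{[\Z^2:M]}\Big).
\]
By Theorem~\ref{thm:BO} and Lemma~\ref{lem:hecke}, this is a finite sum of
holomorphic functions of $\omega$ times elements of $\Delta^{-1}\QM$. Applying
$\partial^k_\omega$ and setting $\omega=\omega^0$ leaves an element of
$\Delta^{-1}\QM$.
\end{proof}

\section{Analysis of the curves and local contributions}\label{sec:local}

We now prove Theorem~\ref{thm:curves}. We first write down a curve near each
of the fibers $N_a$ and $F_i$, leaving the regular part $\rho$ of its
expansion arbitrary. We then use Lemma~\ref{lem:universal} to join the pieces.
In the first two subsections, $s\in\m$ and $\rho\in\m[[y]]$ are arbitrary, and
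$\X$ is pulled back to $A$ by means of $s$.

\subsection{The nodal fibers}\label{ssec:nodal}
Given $\lambda$ and $k\in\Z$, put
\[
a_k(y)=\prod_{i\in I_\lambda,\ i>k}(y-it),\qquad
b_k(y)=\prod_{i\notin I_\lambda,\ i<k}(y-it).
\]
Then $\deg b_k-\deg a_k=k$. The smaller of the two degrees is the number $s_k$
of boxes of $\lambda$ of content $k$, where the content of a box is its column
minus its row.

On the cover in Proposition~\ref{prop:normal}(a), consider the curve
$\mathcal D_\lambda$ given along $\Sigma_k$, away from the nodes, by
\begin{equation}\label{eq:nodal}
b_k(y)\,v_k=e^{\rho(y)}a_k(y).
\end{equation}
In the chart $(v_k,v_{k+1}^{-1})$ we take its equation to be
\[
b_kv_k-e^\rho a_k\quad\text{if }k+\tfrac12\notin I_\lambda,\qquad\quad
b_{k+1}-e^\rho a_{k+1}v_{k+1}^{-1}\quad\text{if }k+\tfrac12\in I_\lambda .
\]
These equations agree up to units on overlaps, because
$v_k/v_{k+1}=y-(k+\frac12)t$.

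Modulo $\m$ we have $y=v_k/v_{k+1}$. Each equation becomes a monomial times a
unit, except that there is an extra factor $v_0-1$ along $\Sigma_0$. So
$\mathcal D_\lambda$ is a Cartier divisor, flat over $A$, with special fiber
$S+W$, where $W=\sum s_k\Sigma_k$. (The sequences $(s_k)$ are the
$1$-admissible sequences of \cite{BL}.) The sequence rises to $s_0$ and falls
back in steps of $0$ or $1$. Hence
\begin{equation}\label{eq:chi}
\chi(\OO_W)=-\tfrac12W^2=\tfrac12\sum(s_k-s_{k+1})^2=s_0=S\cdot W .
\end{equation}
Thus attaching $W$ to $S$ does not change the arithmetic genus.

By \eqref{eq:nodal} for $k=0$, the expansion of $\mathcal D_\lambda$ is
\begin{equation}\label{eq:polar1}
z=\rho(y)+\log\frac{a_0}{b_0}
=\rho(y)-\sum_{k\ge1}\frac{t^k\,\mathsf p_k(\lambda)}{k}\,y^{-k}.
\end{equation}

\subsection{The smooth fibers}
Fix $(M,c)$. The Laurent expansions of $\alpha$ and $\kappa^lE_l$ in the
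variable $\eta=\xi/\kappa$ begin with $\eta^{-1}$ and $\eta^{-l}$, and have
coefficients in $\C[\kappa^le_l:l\ge2]$. So for $k\ge2$ there are $r_k$ and
$c_{kl}$ in this ring such that
\[
\Pi_k=\alpha^k-r_k\alpha-\sum_{l=2}^kc_{kl}\,\kappa^lE_l-c_{k0}\ \in\RR
\]
is holomorphic at $\xi=0$ and vanishes there.

Let $\tau\in\tau^0+\m$ and $y_0\in\m$. Define $\theta_k\in A$ by
\[
\Phi(y_0+w)-t\rho(y_0+w)=\sum_{k\ge0}\theta_kw^k .
\]
Consider the map from $\C\setminus\Lambda$ to the cover in
Proposition~\ref{prop:normal}(b) given by
\begin{equation}\label{eq:leaf}
y=y_0+t\alpha(\xi),\qquad
z=\xi+\rho(y)+\sum_{k\ge2}\theta_kt^{k-1}\Pi_k(\xi).
\end{equation}
Suppose that
\begin{equation}\label{eq:tau}
\tau=\theta_1+\sum_{k\ge2}\theta_kt^{k-1}r_k .
\end{equation}
In $tz-\Phi(y)$ the powers $\alpha^k$ with $k\ge2$ cancel, and we find
\begin{equation}\label{eq:flat}
tz-\Phi(y)=t(\xi-\tau\alpha)-\theta_0
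-\sum_{k\ge2}\theta_kt^k\Big(c_{k0}+\sum_lc_{kl}\,\kappa^lE_l\Big).
\end{equation}
Translate $\xi$ by $\mu+\nu\tau$ with $(\mu,\nu)\in M$. By \eqref{eq:alpha}
and \eqref{eq:flat}, this adds $\nu t$ to $y$ and $\mu t$ to $tz-\Phi(y)$.
Comparing with \eqref{eq:deck}, and using that $t$ is not a zero divisor, we
see that \eqref{eq:leaf} is equivariant. It therefore descends to a map from
the punctured elliptic curve $(\C/\Lambda)\setminus\{0\}$ to $\X$.

Near $\xi=0$ we attach the chart
\begin{equation}\label{eq:neck}
w\,\xi=t\cdot\xi\alpha(\xi),\qquad w=y-y_0,
\end{equation}
which is formal in $w$. Note that $\xi\alpha(\xi)$ is a unit. Both $y$ and $z$
are regular on this chart, because the $\Pi_k$ are holomorphic at $0$. We
obtain a flat formal curve $\mathcal D_M$ with a map to $\X$. Its special
fiber consists of the isogeny $\C/\Lambda\to F_i$ and the germ of $S$, joined
at a node.

Solving $w=t\alpha(\xi)$ gives $\xi=\kappa t/w+\cdots$ as a power series in
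$t/w$. So the expansion of $\mathcal D_M$ is
\begin{equation}\label{eq:polar2}
z=\rho(y)+\sum_{l\ge1}\beta_l\,\frac{t^l}{(y-y_0)^{l}},
\end{equation}
where $\beta_l=\beta_{l1}+\sum_{k\ge2}\beta_{lk}\theta_kt^{k-1}$ with universal
coefficients $\beta_{lk}\in\RR$. The second term of \eqref{eq:polar2} is the
polar part. Its coefficient of $y^{-k}$ lies in $t\,\m^{k-1}$.

It remains to impose the point condition. Let $(y^*,z^*)$ be the lift of the
marked point that reduces to $(0,\zeta^0)$. Suppose that $\zeta\in\zeta^0+\m$
satisfies
\begin{gather}
y_0=y^*-t\,\tilde\alpha(\tau,\zeta),\label{eq:y0}\\
\zeta=z^*-\rho(y^*)-\sum_{k\ge2}\theta_kt^{k-1}\tilde\Pi_k(\tau,\zeta).\label{eq:zeta}
\end{gather}
Let $(\mu,\nu)$ represent $c$, and put $\xi=\zeta+\mu+\nu\tau$. Then
$(y^*,z^*)$ is given by \eqref{eq:leaf} with $\xi$ and $\alpha$ replaced by
$\zeta$ and $\alpha(\xi)-\nu$, the elliptic terms being unchanged. So
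\eqref{eq:flat} holds for $(y^*,z^*)$ with the same replacements. By
\eqref{eq:deck}, the image of $\xi$ is the translate of $(y^*,z^*)$ by
$(\mu,\nu)$. Thus $\mathcal D_M$ passes through the marked point.

\subsection{Joining the pieces}
We first match the polar parts universally, in the ring $\QQ[[t,u]]$. Suppose
we are given elements $P_{a,k}\in\m^k\QQ[[t,u]]$. Lemma~\ref{lem:universal}
then determines $s$ and the $\rho_a$. For each $F_i$ these determine $\Phi$,
$y^*$ and $z^*$, then $y_0$ by \eqref{eq:y0}, and then the $\theta_k$. Let
$P'_{a,k}\in\m^k\QQ[[t,u]]$ be the resulting coefficients of $y^{-k}$ in
\eqref{eq:polar1} and \eqref{eq:polar2}.

Because of the factors of $t$ in these formulas, two inputs that agree modulo
$\m^l$ give outputs that agree modulo $\m^{l+1}$. So $P\mapsto P'$ has a
unique fixed point, which we substitute everywhere. Since
$\theta_1\equiv\tau^0$ and $z^*\equiv\zeta^0$ modulo $\m$, equations
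\eqref{eq:tau} and \eqref{eq:zeta} for $F_1,\dots,F_g$ take the form
\[
\omega=\omega^0+\mathbf f,\qquad \mathbf f\in(\m\QQ[[t,u]])^{2g}.
\]
An observable $\Psi$, evaluated on $\mathcal S^\circ$, is an element of $B$.
We let $\widehat\Psi$ be its value at the fixed point.

Now fix a label $\mathbf d$ of degree $h$, and evaluate at the solution
$\omega_{\mathbf d}$, which exists and is unique by successive approximation.
We obtain $s\in\m$, a curve $\mathcal S^\circ$ over $A$, and a local curve
$\mathcal D_a$ for each $p_a$. By construction, $\mathcal S^\circ$ and
$\mathcal D_a$ have the same expansion at $p_a$.

Let $\mathcal C_0$ be the proper curve obtained by attaching to $S$ the
special fibers of the $\mathcal D_a$. For an affine open set
$U\subset\mathcal C_0$ and $l\ge1$, consider the difference of the two
expansion maps, modulo $\m^l$:
\[
\OO_{\mathcal S^\circ}(U\cap S^\circ)\oplus\bigoplus_a\OO_{\mathcal D_a}(U)
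\longrightarrow\bigoplus_{p_a\in U}(A/\m^l)((y)).
\]
Both sides are flat over $A/\m^l$. For $l=1$ the map is surjective, with
kernel $\OO_{\mathcal C_0}(U)$. So for every $l$ the kernel is a flat
deformation of $\OO_{\mathcal C_0}(U)$. These kernels define a flat
deformation $\mathcal C$ of $\mathcal C_0$ over $A$. A function on $\X$
restricts compatibly to the pieces, so we get a finite map
$f:\mathcal C\to\X$. By \eqref{eq:chi}, the arithmetic genus of $\mathcal C$
is $g$.

The curve $\mathcal C_0$ is Cohen--Macaulay, so $f_*\OO_{\mathcal C}$ locally
has a free resolution of length one. Its Fitting ideal defines a divisor
$C_{\mathbf d}$, flat over $A$, with special fiber
$S+\sum|\lambda_a|N_a+\sum j_iF_i$. In particular $\OO(S+hF)$ extends, which
forces $s=-ht$. So $C_{\mathbf d}$ lies in $\X_h$. It passes through the
marked points and equals $\mathcal S^\circ$ on $\X^\circ$. This proves part
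(ii) of Theorem~\ref{thm:curves}.

\subsection{Every curve occurs exactly once}
Let $h\ge3$. By Grothendieck's existence theorem, $f$ is algebraic. The
geometric generic fiber of $\X_h$ has Picard group $\Z L_h$, so all members of
$|L_h|$ on it are integral. Hence the geometric generic fiber of $\mathcal C$
is integral and maps birationally onto its image. The image has geometric
genus at most $g$.

Curves of geometric genus $g'$ on a complex $K3$ surface move in at most $g'$
parameters \cite[Chapter 13]{Huy}. Since our curve passes through $g$ generic
points, its genus is exactly $g$. The same dimension count shows that it is
smooth at these points. So $C_{\mathbf d}$ gives an element of $\Gamma_{g,n}$.

We claim that this element determines $\mathbf d$. By flatness it determines
$C_{\mathbf d}$, and hence $\mathcal S^\circ$. Then \eqref{eq:polar1}
determines the partitions. By \eqref{eq:neck}, the scheme $\mathcal C$ is
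regular at all points over $F_i$, so there it is the normalization of
$C_{\mathbf d}$. Thus $C_{\mathbf d}$ determines the isogeny
$\C/\Lambda\to F_i$, with its origin at the node, and so it determines $M_i$.
Finally, the marked point has a unique preimage in the generic fiber of
$\mathcal C$. This preimage specializes to $\zeta_i^0+\mu+\nu\tau_i^0$, which
determines the coset.

We have found $N_g(n)$ distinct elements of $\Gamma_{g,n}$. By the theorem of
Bryan and Leung there are no others. This completes the proof of
Theorem~\ref{thm:curves}. \qed

\begin{rem}\label{rem:genus0}
When $g=0$ there are no equations to solve. On $\X^\circ$, every rational
curve is obtained from the single curve of Lemma~\ref{lem:universal} by the
substitution $P_{a,k}=-t^k\mathsf p_k(\lambda_a)/k$. In particular, at $u=0$
we have $c_0=t(w_0+\sum w_a|\lambda_a|)+O(t^2)$ for constants $w_a$. With
weights $q^{|\lambda|}$, the size $|\lambda|$ has mean $G_2+\frac1{24}$ and
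variance $DG_2$. This gives the example in the introduction.
\end{rem}

\section{Rational curves and Hilbert schemes}\label{sec:ring}

We prove Theorem~\ref{thm:ring}. Both sides are products over the tuples
$(n_1,\dots,n_{24})$ with sum $n$, so we fix such a tuple. Let $\prod A$
denote the product over all labels with $|\lambda_a|=n_a$. Let
$\HH\subset\prod A$ be the $A$-subalgebra generated by the coefficients of the
polynomials
\[
\chi_a(y)=\prod_{\square\in\lambda_a}\big(y-(c(\square)-\tfrac12)t\big),
\]
where $c(\square)$ is the content. It is a finite local $A$-algebra.

The ring $H_T^*(\Hilb^k\C^2)$ is free over $\C[t]$ and injects into the
cohomology of the fixed points, which are indexed by partitions. It is
generated by the Chern classes of the tautological bundle \cite{ES}, whose
weights at a fixed point are the $c(\square)t$. Therefore
\[
\HH\cong H_T^*\Big(\prod_a\Hilb^{n_a}\C^2\Big)\otimes_{\C[t]}A .
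\]

Let $\delta_a:\Spf A[[y]]\to\X_n$ be the disc $v_0=-1$, which is transverse to
$N_a$ and misses $S$. A divisor near $S+\sum n_aN_a$ restricts on $\delta_a$
to a Weierstrass polynomial $W_a(y)$ of degree $n_a$. The $n$ coefficients of
the $W_a$ are formal coordinates on $|L_n|$ over $A$, because this is so on
$X_0$, where $|L_n|=\operatorname{Sym}^n\P^1$. We must show that their values
on the curves $C_{\mathbf d}$ generate $\HH$. By Nakayama's lemma, it suffices
to show that $W_a\in\HH[y]$ and that $W_a\equiv\chi_a$ modulo $t\HH$.

We have
$\mathsf p_k(\lambda)=\sum_\square\big((c(\square)+\frac12)^k-(c(\square)-\frac12)^k\big)$.
So $P_{a,k}\in t\HH$, and hence $\rho_a\in\HH[[y]]$. The restriction of
$C_{\mathbf d}$ to $\delta_a$ is the sum of the restrictions of
$\mathcal D_{\lambda_a}$ to the lifts $\gamma^k\delta_a$. Only the lifts with
$|k|\le n$ contribute. By \eqref{eq:nodal}, its equation is
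\[
G(y)=\prod_{|k|\le n}\Big(b_k(y+kt)\,\bar v_k(y)-e^{\rho_a(y+kt)}a_k(y+kt)\Big).
\]
Here $\bar v_k=v_k\circ\gamma^k\delta_a$ is a unit of $A[[y]]$ that does not
depend on $\mathbf d$, and $\bar v_0=-1$.

Divide the $k$th factor by $a_k(y+kt)$ if $k>0$, and by $b_k(y+kt)$ if
$k\le0$. Listing the boxes of $\lambda_a$ hook by hook shows that the product
of these divisors is $\chi_a(y)$. The quotients involve $\lambda_a$ only
through $\rho_a$ and the ratios
\[
\frac{b_k}{a_k}=\frac{b_0}{a_0}\prod_{0<i<k}(y-it)\quad(k>0),\qquad
\frac{a_k}{b_k}=\frac{a_0}{b_0}\prod_{k<i<0}(y-it)\quad(k\le0),
\]
where $a_0/b_0=\exp\sum_lP_{a,l}y^{-l}$. So each quotient is a Laurent series
over $\HH$ whose polar coefficients tend to zero. Modulo $t\HH$ it is a unit
power series.

Thus the coefficients of $G$ lie in $\HH$, and modulo $t\HH$ the series $G$ is
$\chi_a$ times a unit. Weierstrass preparation over $\HH$ now gives both
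assertions about $W_a$. \qed

\section{Curves in non-primitive classes}\label{sec:RH}

We prove Theorem~\ref{thm:RH}. The only consequence of
Proposition~\ref{prop:normal} that we need is that $dy$ is invariant under
deck transformations. It therefore defines a relative $1$-form on the
completion of $\X$ along any fiber of $\pi$.

Let $L^2=2h-2$, so that $h\ge3$. Restrict $\X_h$ to an arc
$\operatorname{Spec}\C[[\epsilon]]$ that is Zariski dense in the moduli space.
Its geometric generic fiber is isomorphic, as an abstract polarized scheme, to
the very general surface $X$. So we may assume that $f$ maps to this fiber.
After a finite base change, $f$ extends to a map $\mathcal C\to\X_h$ from a
regular semistable model of $C$. Let $\omega_{\mathcal C}$ be the relative
dualizing sheaf, and let $f_0$ be the restriction of the map to the special
fiber $\mathcal C_0$. Since $L_h\cdot F=1$, the map
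$\pi f_0:\mathcal C_0\to\P^1$ has total degree $m$.

Let $K$ be a connected component of a fiber of $\pi f_0$; it is a point or a
curve. On the completion of $\mathcal C$ along $K$, the form $f^*dy$ defines a
section of $\omega_{\mathcal C}$. This section does not vanish identically on
the components of $\mathcal C_0$ that dominate $\P^1$, and at least one such
component meets $K$. Write its divisor as $D_K=V_K+Z_K$, where $V_K$ is
supported on $K$ and $Z_K$ is finite and flat over the arc. Only finitely many
$D_K$ are non-zero.

For every component $E$ of $\mathcal C_0$ we have
\[
\omega_{\mathcal C}\cdot E+2\deg(\pi f_0|_E)=\sum_KD_K\cdot E .
\]
If $E$ lies in some $K$, this holds because $D_K$ represents
$\omega_{\mathcal C}$ near $E$. Otherwise, both sides count the zeros of
$d(\pi f_0)$ as a section of
$\omega_{\mathcal C}|_E\otimes(\pi f_0)^*T_{\P^1}$. Summing over $E$, and
using $V_K\cdot\mathcal C_0=0$, we obtain
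\[
2g-2+2m=\sum_K\deg Z_K .
\]
Each zero of $df$ on the generic fiber specializes into some $K$, and $f^*dy$
vanishes there to at least the same order. The theorem follows. \qed

\end{document}
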